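\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmzero}{Theorem 0}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{unifthm}{Uniformization Theorem}
\newtheorem*{existthm}{Existence Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}

\title{Chern numbers and zeros of holomorphic $(n-1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We work over $\C$, and all manifolds are connected. Let $X$ be a compact K\"ahler manifold of dimension $n\ge 2$. If $X$ carries a holomorphic vector field without zeros, all its Chern numbers vanish. Carrell \cite{Car} asked what remains true when the vector field is replaced by a holomorphic one-form. Two problems grew out of this question: which relations among Chern numbers does such a form impose, and can it exist on a variety of general type? Both have been solved, the second after work of Zhang \cite{Zh}, Hacon and Kov\'acs \cite{HK}, and Luo and Zhang \cite{LZ}.

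\begin{thmzero}
{\rm (i) (Kotschick \cite{Kot})} The only linear relations imposed on the Chern numbers of a compact K\"ahler manifold by a holomorphic one-form without zeros are those expressing the vanishing of the Hirzebruch genus $\chi_y$.

{\rm (ii) (Popa and Schnell \cite{PS})} Every holomorphic one-form on a smooth projective variety of general type has a zero.
\end{thmzero}

Luo and Zhang (\S4 of \cite{LZ}) raised the question for forms of higher degree. They pointed to an example of Campana and Peternell \cite{CP}: a threefold with ample canonical bundle and a 2-form without zeros. For $2\le p\le n-2$ the bundle $\Omega_X^p$ has rank greater than $n$, and $p$-forms without zeros are easy to produce. The critical degree is therefore $p=n-1$, the only degree besides $1$ in which the rank equals $n$. We solve both problems in this degree.

Write $c_i=c_i(X)$ and define classes $\gamma_i$ by
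\[
1+\gamma_1+\gamma_2+\cdots=\frac{1+c_1+c_2+\cdots}{1+c_1}.
\]
Thus $\gamma_1=0$, $\gamma_2=c_2$ and $\gamma_3=c_3-c_1c_2$. The monomials
\[
c_1^a\gamma_{i_1}\cdots\gamma_{i_k},\qquad i_j\ge 2,\qquad a+i_1+\cdots+i_k=n,
\]
form a basis of the space of Chern polynomials of weight $n$.

\begin{mainthm}
{\rm (i)} Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with a holomorphic $(n-1)$-form without zeros. Then
\[
c_1^a\gamma_{i_1}\cdots\gamma_{i_k}[X]=0\qquad\text{whenever $a$ is even.}
\]
In particular all Pontryagin numbers of $X$ vanish. If $n$ is even, then $K_X^n=0$ and $\chi(\OO_X)=0$.

{\rm (ii)} There are no other linear relations. A linear combination of Chern numbers that vanishes on all smooth projective $n$-folds with such a form is a combination of the numbers in {\rm (i)}.
\end{mainthm}

For $n=4$, for instance, the relations are $c_1^4=c_1^2c_2=c_2^2=0$ and $c_4=c_1c_3$. The problem on varieties of general type now has an answer in every degree.

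\begin{maincor}
Let $n\ge2$ and $1\le p\le n$. The following are equivalent:

{\rm (a)} every holomorphic $p$-form on every smooth projective $n$-fold of general type has a zero;

{\rm (b)} $p=1$, or $p=n$, or $p=n-1$ and $n$ is even.
\end{maincor}

\begin{rem}
The relations with $a=0$ are Bott's vanishing theorem \cite{Bott}. The closest earlier work on the others is that of Deroin and Guillot \cite{DG}. They studied foliations by curves whose leaves carry holomorphically varying projective structures, and proved an index theorem for them. They deduced that, in even dimension, a regular foliation of general type has no such structure (Proposition 6.3 of \cite{DG}). So these structures do not always exist; Kodaira fibrations have none. Our main contribution is that they do exist on the kernel of an $(n-1)$-form without zeros, with no hypothesis on $K_X$ and no projectivity assumption. In the general type case, which is all the Corollary needs, a short argument by Kawamata--Viehweg vanishing suffices. We give it in \S5.
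\end{rem}

Here is the idea of the proof. The kernel of the form is a foliation by curves whose canonical bundle is $K_X$. In the main case its general leaf is hyperbolic. Uniformization puts a projective structure on each hyperbolic leaf, but it need not vary holomorphically. The defect is a $\db$-closed $(0,1)$-form with values in $2K_X$. By a theorem of Brunella, the Poincar\'e metrics of the leaves define a singular metric of semipositive curvature on $K_X$. This curvature may be degenerate everywhere, and $H^1(X,2K_X)$ may be nonzero. We show that the defect is nevertheless dominated pointwise by the curvature, so that an $L^2$ estimate removes it. Bott's argument then gives the relations.

\section{Preliminaries}

By a \emph{foliation} $\F$ on an $n$-dimensional complex manifold $X$ we always mean a regular foliation by curves, that is, a holomorphic line subbundle $T_\F\subset T_X$. Set $K_\F=T_\F^*$ and $N=T_X/T_\F$. We write line bundles additively, so $K_\F=K_X+\det N$. Since $\Omega_X^{n-1}\cong T_X\otimes K_X$, a section of $\Omega_X^{n-1}\otimes L$ without zeros, where $L$ is a line bundle, defines a foliation with
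\begin{equation}\label{eq:KF}
K_\F=K_X+L,\qquad \det N=L.
\end{equation}

A \emph{foliated chart} is an open set $U\cong B\times\D$ with coordinates $(t,z)$ in which $T_\F$ is spanned by $\partial/\partial z$. Here $B\subset\C^{n-1}$ is a ball and $\D$ is the unit disc. The discs $\{t\}\times\D$ are the \emph{plaques}. Subscripts $z,\bar z$ denote derivatives. For a constant vector $v=\sum v_j\,\partial/\partial t_j$, the subscripts $v,\bar v$ denote derivatives along $v$ and $\bar v$.

Let $\{f,z\}=(f_{zz}/f_z)_z-\frac12(f_{zz}/f_z)^2$ be the Schwarzian derivative along the plaques. A \emph{projective connection} on $\F$ is a collection of holomorphic functions $R_i$ on foliated charts $(U_i;t^{(i)},z_i)$ covering $X$ such that
\begin{equation}\label{eq:proj}
R_i\,dz_i^2-R_j\,dz_j^2=\{z_j,z_i\}\,dz_i^2
\end{equation}
as sections of $2K_\F$ on $U_i\cap U_j$. The right-hand side is a cocycle. Hence a projective connection exists if $H^1(X,2K_\F)=0$; see \cite{DG}.

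A leaf is \emph{hyperbolic} if its universal cover is $\D$. We normalize the Poincar\'e metric of $\D$ as $2(1-|w|^2)^{-2}|dw|^2$. In a foliated chart we write the Poincar\'e metric of the hyperbolic leaves as $e^{\varphi(t,z)}|dz|^2$, and we put $\varphi=-\infty$ on the other leaves. On the plaques of hyperbolic leaves,
\begin{equation}\label{eq:liou}
\varphi_{z\bar z}=e^\varphi .
\end{equation}

We use two known theorems in the following forms.

\begin{unifthm}[Brunella \cite{Bru}]
Let $\F$ be a foliation on a compact K\"ahler manifold $X$.

{\rm (i)} If some leaf is hyperbolic, then in every foliated chart $\varphi$ is plurisubharmonic and not identically $-\infty$.

{\rm (ii)} If every leaf is uniformized by $\C$, there is a holomorphic map $\Pi$ from the total space of $T_\F$ to $X$ whose restriction to the fibre over $x$ is a universal covering of the leaf through $x$, sending $0$ to $x$.
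\end{unifthm}

In case (i), the functions $e^{-\varphi}$ define a singular hermitian metric on $K_\F$.

\begin{existthm}[Demailly, Th\'eor\`eme 5.1 of \cite{Dem}]
Let $M$ be a line bundle on a compact K\"ahler manifold $X$, with a singular metric whose local weights $\Phi$ are plurisubharmonic. Let $\Theta$ be the absolutely continuous part of the complex Hessian of $\Phi$. Let $\beta$ be a $\db$-closed $(0,1)$-form with values in $K_X+M$ and with $L^2$ coefficients. Suppose that, in local coordinates and frames,
\[
|\beta(\bar\xi)|^2\le\lambda\,\Theta(\xi)\qquad\text{for all }\xi\in T_{X,x}
\]
at almost every point $x$, where $\lambda e^{-\Phi}$ is locally integrable. Then $\beta=\db\eta$ for some $L^2$ section $\eta$ of $K_X+M$.
\end{existthm}

Here and below, $\Theta(\xi)$ is the value of the hermitian form $\Theta$ on the vector $\xi$.

\section{Some lemmas}

The first lemma is the case without singular points of the index theorem of Deroin and Guillot \cite{DG}. We include a proof by Bott's method.

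\begin{lemma}\label{lem:bott}
Let $\F$ be a foliation with a projective connection on a compact complex manifold $X$ of dimension $n$. Then
\[
c_1(K_\F)^{2j}\,P(N)\,[X]=0
\]
for every $j\ge0$ and every polynomial $P(N)$ of weight $n-2j$ in the Chern classes of $N$.
\end{lemma}

\begin{proof}
Take two independent solutions of $y_{zz}+\frac12R_iy=0$ depending holomorphically on $t$. Their quotient has Schwarzian derivative $R_i$. After refining the cover, we use such quotients as new coordinates $z_i$. Then (\ref{eq:proj}) gives $\{z_j,z_i\}=0$. Hence $z_i=g_{ij}(z_j)$ for a holomorphic cocycle $g_{ij}\colon U_i\cap U_j\to \mathrm{PGL}_2(\C)$ that is locally constant along the leaves.

Let $E$ be the rank $3$ bundle defined by the action of this cocycle on $H^0(\PP^1,T_{\PP^1})$. Filter its fibre at $x\in U_i$ by the order of vanishing at the point $z_i(x)$. The graded pieces are $T_\F$, $\OO_X$ and $K_\F$. So $c_2(E)=-c_1(K_\F)^2$.

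Let $I$ be the ideal of smooth forms generated locally by $dt_1,\dots,dt_{n-1}$. Then $dI\subset I$ and $I^n=0$. The transition matrices of $E$ and of $N$ are locally holomorphic functions of $t$ alone. Glue the trivial connections on the charts by a partition of unity. The resulting connection matrices have entries in $I$, and so do the curvature matrices. Every polynomial of weight $n$ in the Chern forms of $E$ and $N$ therefore lies in $I^n=0$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic on a domain in $\C^n$, and let $v$ be a constant vector of type $(1,0)$. Then $e^\varphi|\varphi_v|^2$ is locally integrable and, as measures,
\[
0\le (e^\varphi)_{v\bar v}\le e^\varphi\varphi_{v\bar v}+e^\varphi|\varphi_v|^2 .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $e^\varphi$ is plurisubharmonic.

Let $w$ be a locally bounded plurisubharmonic function, and let smooth plurisubharmonic functions $w_k$ decrease to $w$. By the monotone convergence theorem of Bedford and Taylor \cite{BT}, the measures
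\[
2|(w_k)_v|^2=(w_k^2)_{v\bar v}-2w_k(w_k)_{v\bar v}
\]
converge weakly to a limit that is independent of the sequence. Taking the $w_k$ to be convolutions of $w$ shows that $w_v\in L^2_\loc$ and that the limit is $2|w_v|^2$.

Now take, locally, smooth plurisubharmonic functions $\varphi_k$ decreasing to $\varphi$, and put $w_k=e^{\varphi_k/2}$. For $k\ge l$ we have
\[
(e^{\varphi_k})_{v\bar v}\le e^{\varphi_l}(\varphi_k)_{v\bar v}+4|(w_k)_v|^2 .
\]
Let $k\to\infty$ and then $l\to\infty$.
\end{proof}

For smooth families of compact curves, the next computation gives Schumacher's equation \cite{Sch}.

\begin{lemma}\label{lem:ident}
Let $\varphi$ (real) and $u$ (complex) be smooth functions on a disc with $\varphi_{z\bar z}=e^\varphi$ and $u_{z\bar z}=e^\varphi u$. Let $\nu$ be a continuous real function with $\nu_{z\bar z}\le e^\varphi(\nu+|u|^2)$ as distributions. Set
\[
Q=\bar u_{zz}-\varphi_z\bar u_z,\qquad c=\nu-e^{-\varphi}|u_{\bar z}|^2 .
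\]
Then $Q$ is holomorphic and $c-e^{-\varphi}c_{z\bar z}\ge e^{-2\varphi}|Q|^2$.
\end{lemma}

\begin{proof}
We have $Q_{\bar z}=(e^\varphi\bar u)_z-e^\varphi\bar u_z-\varphi_ze^\varphi\bar u=0$. Put $p=u_{\bar z}$, so that $p_z=e^\varphi u$ and $p_{\bar z}=\bar Q+\varphi_{\bar z}p$. For $G=e^{-\varphi}|p|^2$ we get
\[
G_z=u\bar p+e^{-\varphi}pQ,\qquad
G_{z\bar z}=|p|^2+e^\varphi|u|^2+e^{-\varphi}|Q|^2 .
\]
Hence $c_{z\bar z}\le e^\varphi\nu-|p|^2-e^{-\varphi}|Q|^2=e^\varphi c-e^{-\varphi}|Q|^2$.
\end{proof}

The following estimate is due to Wolf \cite{Wolf} on compact curves. We need it on the disc, with no growth condition.

\begin{lemma}\label{lem:disc}
Let $e^\varphi=2(1-|w|^2)^{-2}$ on $\D$. Let $Q$ be holomorphic and let $c\ge0$ be continuous on $\D$. Suppose that $c-e^{-\varphi}c_{w\bar w}\ge e^{-2\varphi}|Q|^2$ as distributions. Then
\[
e^{-2\varphi(0)}|Q(0)|^2\le 3c(0).
\]
\end{lemma}

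\begin{proof}
Write $\Delta=e^{-\varphi}\partial_w\partial_{\bar w}$ and $g=e^{-2\varphi}|Q(0)|^2$. Let $\tilde c$ be the average of $c$ under rotations. Since $|Q|^2$ is subharmonic, $(1-\Delta)\tilde c\ge g$. Since $\Delta\varphi=1$, we have $\Delta g\ge-2g$, that is, $(1-\Delta)g\le 3g$. Thus $h=\tilde c-g/3$ satisfies $\Delta h\le h$.

As $|w|\to1$ we have $g\to0$, so $\liminf h\ge0$. If $h$ took a negative value, it would attain a negative minimum on a nonempty compact subset of $\D$. Near this set $h$ is superharmonic, so the set would also be open. This is impossible. Hence $h(0)\ge0$.
\end{proof}

\section{The existence of projective connections}

In this section $\F$ is a foliation on a compact K\"ahler manifold $X$. We begin with the case that follows from known results.

\begin{proposition}\label{prop:easy}
If no leaf of $\F$ is hyperbolic, then $\F$ has a projective connection.
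\end{proposition}

\begin{proof}
It is enough to find foliated charts whose transition maps are M\"obius transformations along the plaques, for then we may take $R_i=0$.

Suppose that some leaf is $\PP^1$. By Reeb stability and the rigidity of $\PP^1$, every such leaf has a neighbourhood $B\times\PP^1$ foliated by the fibres. Let $\Omega$ be a connected component of the open union of these leaves. All leaves in $\Omega$ are homologous, so they have the same area. By Gromov compactness, every point of $\overline\Omega$ lies on a nonconstant rational curve tangent to $\F$, and its leaf is then $\PP^1$. Hence $\Omega=X$, and the product neighbourhoods give the required charts.

Otherwise every leaf is uniformized by $\C$. Let $s(t)$ be a holomorphic section of $T_\F$ without zeros over a small transversal. By part (ii) of the Uniformization Theorem, the maps $(t,z)\mapsto\Pi(z\,s(t))$ give foliated charts near $z=0$. Their transition maps are affine along the plaques.
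\end{proof}

Now suppose that some leaf is hyperbolic. In each foliated chart $\varphi$ is locally integrable, so almost every plaque lies on a hyperbolic leaf. On these plaques we define
\[
S=\varphi_{zz}-\tfrac12\varphi_z^2 .
\]
Let $\Theta$ be the absolutely continuous part of the complex Hessian of $\varphi$. It is independent of the chart.

\begin{proposition}\label{prop:key}
The functions $S$ are locally bounded and satisfy {\rm (\ref{eq:proj})}. The global $\db$-closed current $\beta=\db S\otimes dz^2$ has locally integrable coefficients, and at almost every point $x$,
\begin{equation}\label{eq:key}
|\db S(\bar\xi)|^2\le 3e^{2\varphi}\,\Theta(\xi)\qquad\text{for all }\xi\in T_{X,x}.
\end{equation}
\end{proposition}

\begin{proof}
The function $\varphi$ is not known to be smooth in $t$, so we first establish enough regularity on almost every plaque. In Steps 1--3 we work in one chart $B\times\D$.

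\smallskip
\emph{Step 1. Bounds along the plaques.}

On a plaque of a hyperbolic leaf, let $f$ be a holomorphic section of the universal covering of the leaf by $\D$. Then $f$ is univalent and
\[
e^\varphi=2|f'|^2(1-|f|^2)^{-2}.
\]
Given a point of the plaque, compose $f$ with an automorphism of $\D$ so that it vanishes there. At that point $\varphi_z=f''/f'$ and $\varphi_{zz}=(f''/f')'$. By the coefficient bounds for univalent functions, $\varphi_z$ and $\varphi_{zz}$ are bounded on compact subsets of $\D$, uniformly in $t$.

These formulas also give $S=\{f,z\}$. So $S$ is locally bounded, is holomorphic in $z$, and satisfies (\ref{eq:proj}). By Fubini's theorem, the plaquewise derivatives of $\varphi$ used here are its distributional derivatives on $B\times\D$, and both (\ref{eq:liou}) and $S_{\bar z}=0$ hold as distributions. The right-hand side of (\ref{eq:proj}) is holomorphic, so $\beta$ is globally defined, with values in $2K_\F$.

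\smallskip
\emph{Step 2. First derivatives in the transverse directions.}

Fix a constant vector $v$ in the $t$-directions and put $u=\varphi_v$. As $\varphi$ is plurisubharmonic, $u\in L^1_\loc$. Differentiating (\ref{eq:liou}) gives
\[
u_{z\bar z}=e^\varphi u .
\]
Testing against a countable dense set of functions of $z$, we see that $u(t,\cdot)$ solves this equation on $\D$ for almost every $t$. It is then smooth in $z$.

By Step 1, $e^\varphi$ and its gradient in $z$ are locally bounded on $B\times\D$. So for discs $\D''\Subset\D'\Subset\D$, the interior elliptic estimate
\[
\|u(t,\cdot)\|_{C^2(\D'')}\le C\,\|u(t,\cdot)\|_{L^1(\D')}
\]
holds with $C$ locally independent of $t$. The plaquewise derivatives of $u$ of order at most two are therefore locally integrable on $B\times\D$, and they equal the distributional derivatives.

It follows that $\varphi_z\in L^\infty_\loc\cap W^{1,1}_\loc$. The product rule thus applies to $\varphi_z^2$, and
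\begin{equation}\label{eq:Sv}
S_{\bar v}=\bar u_{zz}-\varphi_z\bar u_z\in L^1_\loc .
\end{equation}

\smallskip
\emph{Step 3. Second derivatives in the transverse directions.}

Consider the positive measure $\nu=\varphi_{v\bar v}$. After shrinking the chart we may assume that it is finite. By (\ref{eq:liou}) and Lemma \ref{lem:chain},
\begin{equation}\label{eq:nu}
0\le\nu_{z\bar z}\le e^\varphi\nu+e^\varphi|u|^2 .
\end{equation}
Choose a Borel set $B'\subset B$ of full Lebesgue measure on which the projection of $\nu$ to $B$ is absolutely continuous. Over $B'$, disintegrate $\nu$ with respect to Lebesgue measure into positive measures $\nu^t$ on $\D$.

Pairing (\ref{eq:nu}) with a nonnegative test function of $z$ gives inequalities between measures on $B$. We restrict them to $B'$ and compare densities. Using a countable dense set of such test functions, we obtain
\[
0\le(\nu^t)_{z\bar z}\le e^{\varphi}\nu^t+e^{\varphi}|u|^2\qquad\text{on }\{t\}\times\D
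\]
for almost every $t$. By the first inequality, $\nu^t$ is a nonnegative subharmonic function, hence is locally bounded. By the second, its Laplacian is locally bounded, hence $\nu^t$ is continuous. In particular $\nu$ is absolutely continuous over $B'$, and $\nu^t(z)$ is the density of its absolutely continuous part.

Apply this to the countably many $v$ with coordinates in $\mathbb Q(\sqrt{-1})$. By polarization, $\Theta$ has a continuous semipositive representative on almost every plaque. It is given by
\[
\Theta(v+a\,\partial_z)=\nu^t+2\,\mathrm{Re}(\bar a\,u_{\bar z})+|a|^2e^\varphi ,\qquad a\in\C .
\]
Thus the function
\[
c^v:=\min_{a\in\C}\Theta(v+a\,\partial_z)=\nu^t-e^{-\varphi}|u_{\bar z}|^2
\]
is continuous and nonnegative on the plaque. By Lemma \ref{lem:ident} and (\ref{eq:Sv}), on almost every plaque $S_{\bar v}$ is holomorphic and
\begin{equation}\label{eq:plaque}
c^v-e^{-\varphi}(c^v)_{z\bar z}\ge e^{-2\varphi}|S_{\bar v}|^2 .
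\end{equation}
By continuity in $v$, this holds on the same plaques for every $v\in\C^{n-1}$.

\smallskip
\emph{Step 4. From plaques to leaves.}

Cover $X$ by finitely many charts as above. Call a plaque \emph{good} if the conclusions of Steps 1--3 hold on it and on all plaques meeting it, and if the continuous representatives of $\Theta$ and of $\beta$ agree on the overlaps. Since $\Theta$ and $\beta$ are globally defined almost everywhere, almost every plaque is good.

Finite chains of plaques give rise to countably many holonomy maps between open subsets of the balls $B$. These maps are locally biholomorphic, so they preserve null sets. Hence almost every point $x\in X$ lies on a leaf all of whose plaques are good.

Fix such an $x$ and a vector $\xi\in T_{X,x}$. Let $\pi\colon\D\to X$ be a universal covering of the leaf, with $\pi(0)=x$. The transition matrices of $N$ are constant along plaques and $\D$ is simply connected. So the class of $\xi$ in $N_x$ extends to a section $v$ of $\pi^*N$ that is locally constant in every chart.

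The function $c^v$ depends only on $\Theta$ and on this section. The same is true of $\beta(\bar v)=S_{\bar v}\,dz^2$ with $\beta$ in place of $\Theta$, because $S_{\bar z}=0$. We thus obtain a continuous function $c\ge0$ and a holomorphic quadratic differential $Q\,dw^2$ on the whole of $\D$. Inequality (\ref{eq:plaque}) does not depend on the coordinate on the leaf, so Lemma \ref{lem:disc} applies. At $x$ it gives
\[
e^{-2\varphi}|\db S(\bar\xi)|^2\le 3c(0)\le 3\,\Theta(\xi).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:conn}
Let $\F$ be a foliation on a compact K\"ahler manifold $X$. If $\det N$ has a smooth hermitian metric of semipositive curvature, then $\F$ has a projective connection.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:easy} we may assume that some leaf is hyperbolic. Put $M=K_\F+\det N$, so that $2K_\F=K_X+M$. Let $\psi$ be the local weights of the metric on $\det N$, and give $M$ the weights $\Phi=\varphi+\psi$. They are plurisubharmonic, and the absolutely continuous part of their Hessian is at least $\Theta$.

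The trace of $\Theta$ is locally integrable and $e^\varphi$ is locally bounded. So (\ref{eq:key}) shows that $\beta$ has $L^2$ coefficients. It also shows that we may take $\lambda=3e^{2\varphi}$ in the Existence Theorem, since
\[
\lambda e^{-\Phi}=3e^{\varphi-\psi}
\]
is locally bounded. Hence $\beta=\db\eta$ for an $L^2$ section $\eta$ of $2K_\F$.

Write $\eta=\eta_i\,dz_i^2$ on $U_i$, and let $S_i$ be the function $S$ of that chart. The functions $R_i=S_i-\eta_i$ are annihilated by $\db$, so they are holomorphic. They satisfy (\ref{eq:proj}) because the $S_i$ do.
\end{proof}

\section{The Chern numbers}

\begin{theorem}\label{thm:van}
Part {\rm (i)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
Let $\F$ be the foliation defined by the form. By (\ref{eq:KF}), $\det N$ is trivial and $c_1(T_\F)=c_1$. So $c(N)=c(T_X)/(1+c_1)$, that is, $c_i(N)=\gamma_i$. Theorem \ref{thm:conn} and Lemma \ref{lem:bott} give the stated relations.

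The total rational Pontryagin class of $X$ is $(1+c_1^2)\,p(N)$. It is a polynomial in $c_1^2$ and the $\gamma_i$. Therefore every polynomial of weight $n$ in $c_1^2$ and the Pontryagin classes vanishes on $[X]$. For $n$ even these polynomials include $c_1^n$. They also include the Todd polynomial, because $\mathrm{td}(X)=e^{c_1/2}\hat A(X)$.
\end{proof}

\begin{example}\label{ex}
We use the construction of Campana and Peternell \cite{CP}. Let $a=2k+1$, and let $Y_a$ be a smooth ample divisor in an abelian variety of dimension $a+1$. Then $K_{Y_a}$ is ample. Let $\tau$ be a translation-invariant holomorphic symplectic form on the abelian variety. The restriction of a symplectic form to any hyperplane has rank $2k$. So $\tau^k$ restricts to an $(a-1)$-form without zeros on $Y_a$.

If $Z$ is a smooth projective variety with trivial canonical bundle, the exterior product of this form with a volume form of $Z$ is a form without zeros on $Y_a\times Z$. Its degree is $\dim(Y_a\times Z)-1$.
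\end{example}

\begin{theorem}\label{thm:sharp}
Part {\rm (ii)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:van} it is enough to show that a nonzero polynomial of weight $n$ of the form
\[
P=\sum_{b\ \mathrm{odd}}c_1^b\,P_b(\gamma_2,\gamma_3,\dots)
\]
is nonzero on one of the products in Example \ref{ex}. Let $a$ be the least index with $P_a\ne0$, and let $\dim Z=n-a$. On $Y_a\times Z$ the class $c_1$ is pulled back from $Y_a$, so $c_1^b=0$ for $b>a$. The total class $\gamma$ of the product is $\gamma(Y_a)\,c(Z)$. Therefore
\[
P[Y_a\times Z]=c_1^a[Y_a]\cdot P_a\bigl(c_2(Z),c_3(Z),\dots\bigr)[Z].
\]
The first factor is nonzero. If $a=n$ we take $Z$ to be a point.

Otherwise $n-a\ge2$. Let $s_m$ be the $m$-th power sum of the Chern roots. Modulo $c_1$, the products $s_I=s_{i_1}\cdots s_{i_k}$ form a basis of the Chern polynomials of weight $n-a$, where $I$ runs over the partitions of $n-a$ with all parts at least $2$.

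For $m\ge2$ let $Z_m\subset\PP^{m+1}$ be a smooth hypersurface of degree $m+2$. Its canonical bundle is trivial, and
\[
s_m[Z_m]=(m+2)\bigl(m+2-(m+2)^m\bigr)\ne0 .
\]
For a partition $J$ as above, put $Z_J=\prod_{j\in J}Z_j$. Power sums are additive. Hence $s_I[Z_J]=0$ unless $I$ refines $J$, and $s_J[Z_J]\ne0$. The matrix $(s_I[Z_J])$ is thus triangular and invertible. So $P_a$ is nonzero on some $Z_J$.
\end{proof}

Theorems \ref{thm:van} and \ref{thm:sharp} together prove the Main Theorem.

\section{Varieties of general type}

Here a vanishing theorem can replace \S3, and we may allow an arbitrary nef twist. The case $n=3$, $L=K_X$ of the next result is Theorem 3 of \cite{LZ}.

\begin{theorem}\label{thm:gt}
Let $X$ be a smooth projective variety of general type of dimension $n\ge2$, and let $L$ be a nef line bundle. If $\Omega_X^{n-1}\otimes L$ has a section without zeros, then $n$ is odd and $L$ is numerically trivial.
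\end{theorem}

\begin{proof}
Let $\F$ be the foliation defined by the section. By (\ref{eq:KF}), $K_\F=K_X+L$ is big.

We claim that $K_\F$ is nef. Otherwise $T_\F$ is ample on some irreducible curve $C$. By the theorem of Bogomolov and McQuillan (Theorem 1 of \cite{KST}), the leaf through a general point of $C$ is then algebraic, and its closure is a rational curve. As $\F$ is regular, this curve is a leaf isomorphic to $\PP^1$. Its normal bundle is flat, hence trivial. So $X$ is uniruled, a contradiction.

Thus $K_\F+L$ is nef and big. The Kawamata--Viehweg vanishing theorem (\cite{Kaw}, \cite{Vie}) gives
\[
H^1(X,2K_\F)=H^1\bigl(X,K_X+(K_\F+L)\bigr)=0 .
\]
So $\F$ has a projective connection. If $n$ were even, Lemma \ref{lem:bott} would give $K_\F^n=0$, which is impossible for a nef and big divisor. (This is the obstruction in Proposition 6.3 of \cite{DG}.) Hence $n$ is odd, and the same lemma gives $K_\F^{n-1}\cdot L=0$.

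Write $K_\F\equiv A+D$, where $A$ is an ample and $D$ an effective $\mathbb Q$-divisor. Since $K_\F$ and $L$ are nef,
\[
0\le A^{n-1}\cdot L\le K_\F^{n-1}\cdot L=0 .
\]
A nef divisor of degree zero with respect to an ample class is numerically trivial.
\end{proof}

\begin{proof}[Proof of the Corollary]
Assume (b). For $p=1$, statement (a) is Theorem 0(ii). For $p=n$, a form without zeros would trivialize $K_X$. For $p=n-1$ with $n$ even, apply Theorem \ref{thm:gt} with $L=\OO_X$.

Assume that (b) fails. If $p=n-1$ and $n$ is odd, the variety $Y_n$ of Example \ref{ex} violates (a). Otherwise $2\le p\le n-2$. Let $X$ be a smooth ample divisor in an abelian variety of dimension $n+1$. Then $K_X$ is ample, and $\Omega_X^p$ is globally generated of rank $\binom np>n$. A general section of it has no zero.
\end{proof}

\end{document}
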